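\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Supp}{supp}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}

\begin{document}

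\title{Super-approximation and semisimple random walks on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative equidistribution theorem of He and de Saxcé for semisimple linear random walks on the torus. In place of discretized sum-product estimates, it uses an average over the kernel of a random endomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 2$ and a probability measure $\mu$ on $\GL_d(\Z)$. Multiplying a point $x_0$ of $\Tbb^d=\R^d/\Z^d$ successively by independent matrices of law $\mu$, one obtains a random walk whose law after $n$ steps is $\mu^{*n}*\delta_{x_0}$. Write $\Gamma$ for the group generated by $\Supp\mu$ and $G$ for its Zariski closure.

For strongly irreducible and proximal $G$, Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} proved that the walk equidistributes at an exponential rate unless $x_0$ is close to a rational point of small denominator. He and de Saxcé removed proximality in \cite{HS1}. In \cite{HS2} they treated every semisimple $G$, a setting in which Benoist and Quint \cite{BQ3} had obtained qualitative results for Cesàro averages. The three quantitative proofs all rest on discretized sum-product or projection theorems over $\R$, in the line of \cite{Bourgain}. Here we prove the theorem of \cite{HS2}, in the same generality, without such a theorem.

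\bigskip

The statement requires some notation. Let $E\subset\Mat_d(\R)$ be the algebra spanned by the identity component $G^\circ$ of $G$. When $G$ is semisimple, grouping the simple $G$-submodules of $V=\R^d$ according to their top Lyapunov exponent gives
\[
V=V_0\oplus V_1\oplus\dots\oplus V_r,
\]
with exponents $\lambda_1>\dots>\lambda_r>\lambda_0=0$. The space $V_0$, possibly zero, is the sum of the compact factors: $G$ is bounded on it, by Furstenberg's theorem \cite{Furstenberg}. Put $\abs{u}=\max_i\norm{u_i}^{1/\lambda_i}$, where the term $i=0$ is $0$ if $\norm{u_0}\leq1$ and $+\infty$ otherwise, and let $\tilde d$ be the quasi-distance induced on $\Tbb^d$. We say that $\mu$ has a \emph{finite exponential moment} if $\int\norm{g}^\kappa\dd\mu(g)<\infty$ for some $\kappa>0$. Frequencies $a\in\Z^d$ are row vectors.

\begin{thm}[He and de Saxcé {\cite[Theorem~1.1]{HS2}}]\label{main}
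Suppose that $\mu$ has a finite exponential moment and that $G$ is semisimple. To each $\lambda\in(0,1)$ corresponds a constant $C=C(\mu,\lambda)$ with the following property. Let $x_0\in\Tbb^d$, $a_0\in\Z^d\setminus\{0\}$, $t\in(0,\frac12)$ and $n\geq C\log\frac{\norm{a_0}}{t}$ satisfy
\[
\abs{\widehat{\mu^{*n}*\delta_{x_0}}(a_0)}\geq t.
\]
Then one can find $\gamma\in G/G^\circ$, $v\in V_0$, $p\in\Z^d$ and an integer $q\geq1$, with $\max(\norm{v},q)\leq(\norm{a_0}/t)^C$, such that the subspace $W_0=(a_0\gamma E)^\perp$ satisfies
\[
\tilde d\Bigl(x_0-\frac pq-v,\,W_0\Bigr)\leq e^{-\lambda n}.
\]
\end{thm}

\subsection{Outline of the proof}
The expression $a_0gx_0$ is a linear form in $g$. So the problem is to show that the Fourier transform of $\mu^{*n}$, seen as a measure on a lattice of matrices, is large only near rational points. Section~\ref{sec:algebra} sets this up. A typical product of $n$ matrices lies in a box of volume about $e^{\chi n}$, for a certain $\chi>0$. Our main step, Theorem~\ref{flat}, says that a signed sum of boundedly many independent products fills this box, up to a factor $e^{\eps n}$.

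The idea is that of writing numbers in a base. If a random lattice point $y$ is equidistributed modulo a matrix $f$, and $y'$ is independent of $y$, then $y+fy'$ is more spread out than $y'$ by a factor $\abs{\det f}$. For the base $f$ we take a signed sum of products of length $m$, whose determinant is about $e^{\chi m}$. For the digit $y$ we take a signed sum of products of length $n$. If $m$ is a small multiple of $n$, the spectral gap in congruence quotients makes $y$ essentially equidistributed modulo $f$. Hence $m$ steps of the walk gain the optimal factor $e^{\chi m}$.

Section~\ref{sec:rational} provides the digits, Section~\ref{sec:base} provides the base, and Section~\ref{sec:flat} combines them. In Section~\ref{sec:dioph}, Theorem~\ref{main} is deduced by the pigeonhole principle and Cramer's rule.

\subsection{Concluding remarks}

\noindent\textit{Comparison with the earlier proof.}
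To our knowledge, the proof in \cite{HS2} is the only previous one in this generality. We use no result from it or from \cite{BFLM,HS1}. The following parts of that proof are no longer needed: the sum-product theorem in semisimple algebras, the Balog--Szemerédi--Gowers argument, Fourier decay of multiplicative convolutions, non-concentration for quasi-norms, the induced walk on $G^\circ$, Wiener's lemma, the bootstrap of concentration, and the Margulis function.

Besides classical facts on random matrix products, algebraic groups and exponential sums, we rely on one theorem, namely super-approximation. The proof in \cite{HS2} also needs it, for prime moduli \cite{SGV}. We need Salehi Golsefidy's extension of \cite{SGV} to moduli with bounded exponents \cite{SG}, which is the price of the simplification. That result concerns only finite quotients of $\Gamma$, predates \cite{HS1,HS2}, and enters only in Proposition~\ref{rational}. We do not use expansion modulo arbitrary integers, whose proofs in \cite{BV,HS3} go through equidistribution on the torus.

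\bigskip

\noindent\textit{Sources of the ideas.}
Averaging over the kernel of an endomorphism, against a sequence that is well distributed modulo that endomorphism, is the method of Host \cite{Host}, made quantitative in \cite{BLMV}. The growth of entropy under additive convolution was used for rigidity in \cite{LMP}. The use of Hölder's inequality to create sums of random matrices, and escape from subvarieties by reduction modulo a prime, are taken from \cite{HS1}. The two-sided action on the algebra and the arguments by Cramer's rule have close counterparts in \cite[\S3.1 and \S6.2]{HS2}. What we believe to be new is the use of an endomorphism built from the walk itself, and the resulting recursion \eqref{recursion}.

\subsection{Notation}
\begin{itemize}
\item $e(x)=e^{2\pi ix}$, and $\Ebb$ is the average over a finite set.
\item $C,c$ and the constants in $\ll$, $\asymp$, $O(\cdot)$ are positive and may change from line to line. They depend only on $\mu$ and on the parameters fixed at the start of the statement being proved, unless otherwise indicated.
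\item For $L\geq2$, a positive integer is \emph{$L$-free} if all exponents in its prime factorization are less than $L$, and \emph{$L$-full} if they are all at least $L$.
\item $H_q$ is the image in $\GL_d(\Z/q\Z)$ of a subgroup $H\subset\GL_d(\Z)$.
\item $\norm{P}$ is the largest absolute value of a coefficient of a polynomial $P$.
\end{itemize}

\section{The random walk on its algebra}\label{sec:algebra}

From now on $\mu$ satisfies the assumptions of Theorem~\ref{main}. If $G$ is finite, then $V=V_0$ and there is nothing to prove, so we assume that $G$ is infinite. The purpose of this section is to define the function $\Phi_n$ studied in the rest of the paper.

\subsection{Large deviations}
We recall a standard estimate, with its proof.

\begin{lem}\label{ld}
Given $v\in V_i\setminus\{0\}$ and $\eps>0$, there is $c>0$ such that
\[
\mu^{*n}\bigl\{g:\ \bigl|\log\norm{gv}-\lambda_in\bigr|>\eps n\bigr\}\ll e^{-cn}.
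\]
\end{lem}
\begin{proof}
After decomposing $v$, we may suppose that it lies in a simple $G$-module $W$. By the law of large numbers for irreducible actions \cite[Theorem~4.28]{BQ}, the averages $\frac1n\int\log\frac{\norm{gw}}{\norm{w}}\dd\mu^{*n}(g)$ tend to $\lambda_i$, uniformly in $w\in W\setminus\{0\}$. As $\norm{g^{-1}}\ll\norm{g}^{d-1}$, the moment assumption allows a Taylor expansion at $s=0$. It gives $n_0$ and $s>0$ such that, for all such $w$,
\[
\int\Bigl(\frac{\norm{gw}}{\norm{w}}\Bigr)^{\pm s}\dd\mu^{*n_0}(g)\leq e^{s(\pm\lambda_i+\eps/2)n_0}.
\]
Iterate this and apply Markov's inequality.
\end{proof}

\subsection{The dual torus}
The algebra $E$ is semisimple, and it is defined over $\Q$, being spanned by $\Gamma^\circ=\Gamma\cap G^\circ$. Let $\pi_0\in E$ be the equivariant projection of $V$ onto the space of $G^\circ$-fixed vectors. This is a rational central idempotent. We discard the trivial representation by setting
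\[
A=(1-\pi_0)E,\qquad \Lambda=(1-\pi_0)\bigl(E\cap\Mat_d(\Z)\bigr),\qquad D=\dim A.
\]
Thus $\Lambda$ is both a lattice and a unital subring of $A$. Identifying $h\in G^\circ$ with $(1-\pi_0)h$, we regard $\Gamma^\circ$ as a group of units of $\Lambda$. For $f\in A$, we write $\det f$ for the determinant of $y\mapsto fy$ on $A$.

Let $\Lambda^*\subset A^*$ be the dual lattice and $X=A^*/\Lambda^*$ the dual torus, with its Haar probability measure. The ring $\Lambda$ acts on $A^*$ and on $X$ by $\br{\xi f,y}=\br{\xi,fy}$. If $\det f\neq0$, the endomorphism $\xi\mapsto\xi f$ of $X$ preserves the Haar measure, and its kernel has order $\abs{\det f}$. The \emph{denominator} of a rational point of $A^*$ or $X$ is its order in $X$. It is unchanged by the action of $\Gamma^\circ$.

Write $A=\bigoplus_jA_j$ as a sum of simple ideals, and denote the components of $y\in A$ and $\xi\in A^*$ by $y_j$ and $\xi_j$. The space $A_jV$ is an isotypic component for $G^\circ$, and it lies in a single $V_i$. Indeed, two vectors matched by an isomorphism of $G^\circ$-modules satisfy $\norm{gv}\asymp\norm{gv'}$ for $g\in G$, so Lemma~\ref{ld} gives them the same exponent. We put
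\[
\chi_j=\lambda_i\quad\text{if }A_jV\subset V_i,\qquad\text{and}\qquad\chi=\sum_j\chi_j\dim A_j.
\]
Since $\Gamma$ is unbounded, $\chi>0$. When $\chi_j=0$, the group $\Gamma^\circ$ is bounded in $A_j$, and we choose a norm on $A_j^*$ that it preserves.

\subsection{Disconnected groups}
Fix a set $R\subset\Gamma$ of representatives of $G/G^\circ$, with $1\in R$.

\begin{definition}
The \emph{blocks of length $n$} are the measures on $\Gamma^\circ$ given by
\[
\mu_n^{\alpha,\beta}(h)=\mu^{*n}(\alpha h\beta^{-1}),\qquad\alpha,\beta\in R.
\]
For $\xi\in X$, we let $\Phi_n(\xi)$ be the maximum over all blocks $\sigma$ of length $n$ of $\abs{\hat\sigma(\xi)}$, where $\hat\sigma(\xi)=\int e(\br{\xi,h})\dd\sigma(h)$.
\end{definition}

For connected $G$ there is only one block, and $\Phi_n=\abs{\widehat{\mu^{*n}}}$. In general, $\sum_\gamma\mu_m^{\alpha,\gamma}$ is a probability measure for each $\alpha$, and
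\begin{equation}\label{conv}
\mu_{m+n}^{\alpha,\beta}=\sum_{\gamma\in R}\mu_m^{\alpha,\gamma}*\mu_n^{\gamma,\beta}.
\end{equation}
It follows that $\Phi_n\leq1$ and that
\begin{equation}\label{markov}
\Phi_{m+n}(\xi)\leq\max_{\alpha\in R}\sum_{\gamma\in R}\int\Phi_n(\xi h)\dd\mu_m^{\alpha,\gamma}(h).
\end{equation}
For $h=\alpha^{-1}g\beta\in G^\circ$ we have $\norm{h_j}\asymp\max_v\norm{g\beta v}$, where $v$ runs over a basis of $A_jV$. So Lemma~\ref{ld} gives, for each $\eps>0$, a constant $c=c(\eps)>0$ such that every block $\sigma$ of length $n$ satisfies
\begin{equation}\label{ldblock}
\sigma\bigl\{h:\ \bigl|\log\norm{h_j}-\chi_jn\bigr|>\eps n\text{ for some }j\bigr\}\ll_\eps e^{-cn}.
\end{equation}

\section{Fourier decay at rational points}\label{sec:rational}

This section contains the arithmetic input of the proof. Its goal is the following bound.

\begin{prop}\label{rational}
Given $L\geq2$, there are $C,c>0$ such that, if $\zeta\in X$ has $L$-free denominator $q$ and $n\geq C\log q$, then $\Phi_n(\zeta)\leq Cq^{-c}$.
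\end{prop}

The spectral gap reduces this to an exponential sum over a finite group, which can be estimated prime by prime.

\subsection{Spectral gap}

\begin{thm}[Super-approximation {\cite[Theorem~1]{SG}}]\label{sa}
Let $\Omega\subset\GL_d(\Z)$ be a finite symmetric set generating an infinite group $\Delta$ with connected semisimple Zariski closure, and let $L\geq2$. The Cayley graphs of the groups $\Delta_q$ with respect to $\Omega$, for $L$-free $q$, are expanders. Equivalently, in all unitary representations of these groups without non-zero invariant vectors, one has uniformly
\[
\max_{g\in\Omega}\norm{g\phi-\phi}\gg\norm{\phi}.
\]
\end{thm}

Since $\mu$ need not be symmetric, $\Delta$ has to be chosen with some care.

\begin{lem}\label{delta}
There are $k_0\geq1$ and a finite set $S\subset\Supp\mu^{*k_0}$ such that the group generated by $SS^{-1}$ contains a finitely generated Zariski dense subgroup $\Delta$ of $G^\circ$.
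\end{lem}
\begin{proof}
Let $N_k$ be the group generated by all $gg'^{-1}$ with $g,g'\in\Supp\mu^{*k}$. Then $N_k\subset N_{k+1}$, and $gN_kg^{-1}\subset N_{k+1}$ for $g\in\Supp\mu$. The Zariski closure $H$ of $N=\bigcup_kN_k$ is therefore normal in $G$. As $\Supp\mu$ lies in one coset of $H$, the quotient $G/H$ is abelian, so that $H\supset G^\circ$. Thus $N\cap G^\circ$ is Zariski dense in the semisimple group $G^\circ$. It then has a finitely generated Zariski dense subgroup \cite[Theorem~3]{Tits}, whose generators involve only finitely many elements of some $\Supp\mu^{*k_0}$.
\end{proof}

We fix $k_0$, $S$, $\Delta$, and a finite symmetric generating set $\Omega$ of $\Delta$.

\subsection{Complete exponential sums}
Two classical results are used here.
\begin{itemize}
\item \emph{Strong approximation} \cite[Theorem~5.4]{Nori}. Let $\tilde G\subset\SL_M$ be a connected, simply connected, semisimple $\Q$-group. A finitely generated Zariski dense subgroup of $\tilde G(\Z)$ has open closure in $\prod_p\tilde G(\Z_p)$.
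\item \emph{The Weil--Deligne bound}, in the form of \cite[Theorem~2]{Kowalski}. Fix an affine variety $Y$ over $\Z$ and a bound on the degree of an integer polynomial $P$. There is $c>0$ such that $\Ebb_{y\in Y(\F_p)}e(P(y)/p)=O(p^{-1/2})$, unless $P$ takes one value on a proportion at least $c$ of $Y(\F_p)$.
\end{itemize}
If $\zeta\in X$ has denominator $q$ and $h\in\Gamma^\circ$, then $e(\br{\zeta,h})$ depends only on the matrix $h$ modulo $q$.

\begin{lem}\label{complete}
Let $L\geq2$. For each $L$-free $q$ there is a subgroup $K_q\subset\Delta_q$, normal in $\Gamma_q$, such that every $\zeta\in X$ of denominator $q$ satisfies
\[
\bigl|\Ebb_{u\in K_q}e(\br{\zeta,u})\bigr|\ll q^{-1/(4L)}.
\]
\end{lem}
\begin{proof}
Let $\iota\colon\tilde G\to G^\circ$ be the simply connected cover, realized as a $\Q$-subgroup of some $\SL_M$, and let $\mathfrak g$ be its Lie algebra. The groups $\iota(\tilde G(\Z))$ and $G^\circ(\Z)$ are commensurable \cite[Théorème~8.9]{Borel}. Hence $\tilde\Delta=\tilde G(\Z)\cap\iota^{-1}(\Delta)$ is finitely generated and Zariski dense. By strong approximation, its closure contains $\prod_{p\geq p_0}\tilde G(\Z_p)$ for some $p_0$, the components at smaller primes being trivial. We shall enlarge $p_0$ finitely many times, independently of $q$ and $\zeta$.

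Both $\iota$ and the action of $G$ on $\tilde G$ that lifts conjugation are given by polynomials with rational coefficients. We may assume that, for $p\geq p_0$, these coefficients are $p$-integral and $\tilde G$ is smooth over $\Z_p$ with geometrically irreducible reduction. Let $K_q$ be the image of $\prod_{p\geq p_0}\tilde G(\Z_p)$ under $\iota$ followed by reduction modulo $q$. It is contained in $\Delta_q$ and normalized by $\Gamma_q$.

By the Chinese remainder theorem, the average in the lemma is, up to a factor of modulus one, a product over the prime powers $p^j$ exactly dividing $q$ with $p\geq p_0$. The factors have the form
\begin{equation}\label{local}
\Ebb_{g\in\tilde G(\Z/p^j\Z)}\,e\bigl(P(g)/p^j\bigr),\qquad P(g)=\br{\ell,\iota(g)},\quad\ell\in\Lambda^*\setminus p\Lambda^*.
\end{equation}
It suffices to show that \eqref{local} is $O(p^{-1/2})$, and hence at most $p^{-1/4}$ once $p_0$ is large.

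The derivative of $P$ at $g$ along $Y\in\mathfrak g$ is $\br{\ell,\iota(g)\,d\iota(Y)}$. The elements $\iota(g)\,d\iota(Y)$ span a left ideal $I$ of $A$. The class of $1$ in $A/I$ is killed by $\mathfrak g$, hence fixed by $G^\circ$. It is therefore zero, since $A$ does not contain the trivial representation. So $I=A$, and finitely many of these elements, with $g\in\tilde\Delta$ and $Y$ integral, span $A$. They span $\Lambda/p\Lambda$ for $p\geq p_0$, so that $dP$ does not vanish identically modulo $p$.

The critical locus and the level sets of $P$ modulo $p$ are thus proper subvarieties of bounded degree. By the Lang--Weil estimates \cite{LW}, each contains a proportion $O(1/p)$ of $\tilde G(\F_p)$. For $j=1$, the Weil--Deligne bound now applies. For $j\geq2$, average first over the kernel $1+p^{j-1}\mathfrak g(\F_p)$ of reduction modulo $p^{j-1}$, using
\[
P\bigl(g(1+p^{j-1}Y)\bigr)\equiv P(g)+p^{j-1}\br{\ell,\iota(g)\,d\iota(Y)}\pmod{p^j}.
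\]
Only those $g$ that are critical modulo $p$ contribute, and \eqref{local} is $O(1/p)$.
\end{proof}

\subsection{Proof of Proposition~\ref{rational}}
Let $\bar\Gamma$ be the image of $\Gamma$ in the finite group $\GL_d(\Z/q\Z)\times G/G^\circ$. As $\Delta\subset G^\circ$, we may view $K_q\subset\Delta_q$ as subgroups of $\bar\Gamma$, the first being normal. Fix $\alpha,\beta\in R$ and define a function on $\bar\Gamma$ by
\[
\psi(g)=e(\br{\zeta,\alpha^{-1}g\beta})\quad\text{if }\alpha^{-1}g\beta\in G^\circ,\qquad\psi(g)=0\quad\text{otherwise}.
\]
With $\mathcal M\phi(x)=\int\phi(gx)\dd\mu(g)$, the quantity to be bounded is $\mathcal M^n\psi(1)$.

Write $\psi=\psi_0+\psi_1$, where $\psi_0$ is the average of $\psi$ over the cosets of $K_q$. If $h=\alpha^{-1}g\beta\in G^\circ$, then $\psi_0(g)=\Ebb_{u\in K_q}e(\br{\zeta h,u})$ by normality, and otherwise $\psi_0(g)=0$. Lemma~\ref{complete} gives $\abs{\mathcal M^n\psi_0(1)}\leq\norm{\psi_0}_\infty\ll q^{-1/(4L)}$.

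The function $\psi_1$ lies in the subspace of $\ell^2(\bar\Gamma)$ of functions with zero mean on each coset of $K_q$. This subspace is stable under left translations and has no non-zero $\Delta_q$-invariant vector. For $\phi$ in it, Lemma~\ref{delta} and Theorem~\ref{sa} give
\begin{align*}
\norm{\phi}^2-\norm{\mathcal M^{k_0}\phi}^2
&=\frac12\iint\norm{\phi(gg'^{-1}\,\cdot)-\phi}^2\dd\mu^{*k_0}(g)\dd\mu^{*k_0}(g')\\
&\gg\max_{g\in\Omega}\norm{\phi(g\,\cdot)-\phi}^2\gg\norm{\phi}^2.
\end{align*}
Therefore $\abs{\mathcal M^n\psi_1(1)}\ll e^{-cn}(\#\bar\Gamma)^{1/2}\ll e^{-cn}q^{d^2/2}$, which is $O(1/q)$ for $n\geq C\log q$. \qed

\section{Non-concentration and random endomorphisms}\label{sec:base}

We now construct the base $f$ described in the introduction. Its determinant must have a large divisor to which Proposition~\ref{rational} applies.

\begin{prop}\label{base}
There are constants $k$ and $C_0$, depending only on $\mu$, with the following property. Given $\eps>0$, one can find $L\geq2$, $\delta>0$ and, for all large $m$, a measure $\nu_m$ on $\Lambda$ of mass $O(1)$ such that:
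\begin{enumerate}
\item for all $n\geq1$ and $\xi\in X$,
\[
\Phi_{m+n}(\xi)^{2k}\ll\int\Phi_n(\xi f)\dd\nu_m(f);
\]
\item for $f$ outside a set of $\nu_m$-measure $e^{-\delta m}$, the integer $\det f$ is non-zero and has an $L$-free divisor $q$ with $e^{(\chi-\eps)m}\leq q\leq e^{C_0m}$.
\end{enumerate}
\end{prop}

\subsection{Non-concentration near hypersurfaces}
Given two blocks $\sigma,\sigma'$ of length $l$, let $\tau$ be the measure on $\Lambda\otimes\Lambda\simeq\Z^{D^2}$ which is the image of $(\sigma\otimes\sigma')^{\otimes2k}$ under the map
\[
(u_i,w_i)_{1\leq i\leq2k}\longmapsto T=\sum_{i=1}^{2k}(-1)^iu_i\otimes w_i.
\]
The integer $k$ is fixed once and for all by the next lemma.

\begin{lem}\label{escape}
There are $k\geq1$ and $c>0$ such that, for all large $l$:
\begin{enumerate}
\item $\sigma(W)\leq e^{-cl}$ for every affine hyperplane $W\subset A$;
\item $\tau\{P=0\}\leq e^{-cl}$ for every non-zero integer polynomial $P$ of degree at most $D$ on $\Lambda\otimes\Lambda$.
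\end{enumerate}
\end{lem}
\begin{proof}
By Proposition~\ref{rational} with $L=2$, there are $c\in(0,1)$ and a prime $p$ with $\log p\asymp l$ such that $\Phi_l\leq p^{-c}$ at all points of denominator $p$. By Fourier inversion on $\Z/p\Z$, an affine hyperplane of $\Lambda/p\Lambda$ has $\sigma$-measure at most $2p^{-c}$. This proves (i), since $W\cap\Lambda$ reduces into such a hyperplane.

Let $\ell$ be a non-zero linear form on $\Lambda\otimes\Lambda$ modulo $p$. The form $w\mapsto\ell(u\otimes w)$ is non-zero unless $u$ lies in a certain proper subspace of $\Lambda/p\Lambda$. Integrating first in $w$, we get
\[
\hat\tau(\ell/p)=\Bigl|\iint e\bigl(\ell(u\otimes w)/p\bigr)\dd\sigma(u)\dd\sigma'(w)\Bigr|^{2k}\leq(3p^{-c})^{2k}\leq p^{-D^2}
\]
for $k\geq D^2/c$. So every residue class modulo $p$ has $\tau$-measure at most $2p^{-D^2}$. We may assume that the coefficients of $P$ are coprime. Then $P$ has at most $Dp^{D^2-1}$ zeros modulo $p$, and $\tau\{P=0\}\leq2D/p$.
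\end{proof}

By interpolation, the values of a polynomial can be neither very small nor very divisible.

\begin{lem}\label{values}
There are $C,c>0$ such that, for all large $l$, every polynomial $P$ of degree at most $D$ on $\Lambda\otimes\Lambda$ with coprime integer coefficients, and every integer $q\geq e^{Cl}$,
\[
\tau\bigl\{\abs{P}\leq e^{-Cl}\norm{P}\bigr\}\ll e^{-cl}\qquad\text{and}\qquad\tau\{q\mid P\}\ll e^{-cl}.
\]
\end{lem}
\begin{proof}
By \eqref{ldblock}, we may restrict $\tau$ to a ball of radius $e^{O(l)}$. Let $N$ be the number of monomials of degree at most $D$. By Lemma~\ref{escape}(ii), a subset of this ball of measure greater than $e^{-cl}$ contains points $T_1,\dots,T_N$ at which the matrix of values of these monomials has a non-zero determinant $b$. Cramer's rule gives
\[
bP=\sum_{i=1}^NP(T_i)\,Q_i,
\]
where the $Q_i$ are integer polynomials, and $\abs{b}$ and the $\norm{Q_i}$ are at most $e^{O(l)}$. Thus $\norm{P}\leq e^{O(l)}\max_i\abs{P(T_i)}$, and any common divisor of the $P(T_i)$ divides $b$. For $C$ large, the $T_i$ therefore cannot all lie in the same one of the two sets of the lemma.
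\end{proof}

\subsection{Proof of Proposition~\ref{base}}
Let $\eta\in(0,\frac14)$ be small in terms of $\eps$, and put $l=\lfloor\eta m\rfloor$. The tensors act on $A$ by $(u\otimes w)(h)=uhw$. For blocks $\sigma,\sigma'$ of length $l$ and $\sigma''$ of length $m-2l$, consider the image of $\tau\otimes\sigma''$ under $(T,h)\mapsto f=T(h)$. We define $\nu_m$ to be the sum of these images over the boundedly many choices of blocks.

\noindent\underline{Proof of (i).}
By \eqref{conv}, a block of length $m+n$ is a sum of $O(1)$ measures $\sigma*\sigma''*\sigma'*\rho$, where $\rho$ is a block of length $n$. By Hölder's inequality,
\begin{align*}
\bigl|(\sigma*\sigma''*\sigma'*\rho)^\wedge(\xi)\bigr|^{2k}
&\leq\iint\Bigl|\iint e(\br{\xi,uhwy})\dd\sigma(u)\dd\sigma'(w)\Bigr|^{2k}\dd\sigma''(h)\dd\rho(y)\\
&=\iint\hat\rho\bigl(\xi\,T(h)\bigr)\dd\tau(T)\dd\sigma''(h).
\end{align*}
It remains to bound $\abs{\hat\rho}$ by $\Phi_n$.

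\noindent\underline{Proof of (ii).}
By \eqref{ldblock}, outside an exponentially small set we have
\[
\bigl|\log\norm{h_j}-\chi_j(m-2l)\bigr|\leq\eta m\quad\text{for all }j.
\]
Fix such an $h$ and let $P(T)=\det T(h)$. This is an integer polynomial of degree $D$. Its coefficients are coprime, because $P(1\otimes1)=\pm1$.

Since $A_j$ is simple, the map $T\mapsto T(y)$ from $A_j\otimes A_j$ to $A_j$ is onto for each $y\neq0$ in $A_j$. By compactness, it has a right inverse of norm $O(1)$ when $\norm{y}=1$. So some $T\in A\otimes A$ of norm $O(1)$ satisfies $T(h)=\sum_j\norm{h_j}1_{A_j}$, and
\[
\norm{P}\gg\prod_j\norm{h_j}^{\dim A_j}\geq e^{(\chi-O(\eta))m}.
\]
Here and below the constant in $O(\eta)$ depends only on $\mu$. By Lemma~\ref{values} and \eqref{ldblock}, outside a set of $\tau$-measure $O(e^{-cl})$,
\[
e^{(\chi-O(\eta))m}\leq\abs{P(T)}\leq e^{C_0m},
\]
where $c$ and $C_0$ depend only on $\mu$.

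The sum of $q^{-2/L}$ over all $L$-full $q$ converges, as one sees from its Euler product. Hence there are $O_L(e^{2C_0m/L})$ such integers up to $e^{C_0m}$. Choose $L\geq4C_0/(c\eta)$. By Lemma~\ref{values} and a union bound, after removing a further set of $\tau$-measure $O_L(e^{-cl/2})$, the integer $P(T)$ has no $L$-full divisor exceeding $e^{Cl}$. Every positive integer is the product of an $L$-free and an $L$-full integer. So $P(T)$ has an $L$-free divisor of size at least $e^{(\chi-O(\eta))m}$, which proves (ii) if $\eta$ is small enough. \qed

\section{From rational points to flattening}\label{sec:flat}

We come to the central estimate of the paper.

\begin{thm}[Flattening]\label{flat}
For every $\eps>0$ there is $s\geq1$ such that
\[
\int_X\Phi_n(\xi)^s\dd\xi\ll e^{-(\chi-\eps)n}.
\]
\end{thm}

We first observe that positivity extends Proposition~\ref{rational} from a finite subgroup of $X$ to all its cosets.

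\begin{lem}\label{coset}
Given $L\geq2$, there are $s_0$ and $C_1$ such that, if $H\subset X$ is a subgroup of $L$-free order $q$ and $n\geq C_1\log q$, then
\[
\sum_{\zeta\in H}\Phi_n(\xi+\zeta)^{s_0}\ll1\qquad\text{for all }\xi\in X.
\]
\end{lem}
\begin{proof}
Let $\sigma$ be a block of length $n$. For even $s_0$, the function $\abs{\hat\sigma}^{s_0}$ is the Fourier transform of a positive measure $\omega$ on $\Lambda$. If $H^\perp\subset\Lambda$ is the annihilator of $H$, then
\[
\sum_{\zeta\in H}\abs{\hat\sigma(\xi+\zeta)}^{s_0}=q\int_{H^\perp}e(\br{\xi,y})\dd\omega(y)\leq q\,\omega(H^\perp)=\sum_{\zeta\in H}\abs{\hat\sigma(\zeta)}^{s_0}.
\]
At most $b^D$ points of $X$ have denominator $b$. By Proposition~\ref{rational}, the last sum is at most $\sum_{b\mid q}b^D(Cb^{-c})^{s_0}$, which is bounded if $cs_0\geq D+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
Write $I_n(s)=\int_X\Phi_n^s$, and assume $\eps<\chi/2$. Let $L$ and $\delta$ be given by Proposition~\ref{base}, and $s_0$ and $C_1$ by Lemma~\ref{coset}. Fix $\eta\in(0,1)$ with $\eta C_0C_1\leq1$. For large $n$, put $m=\lfloor\eta n\rfloor$.

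Call $f$ \emph{good} if it satisfies the conclusion of Proposition~\ref{base}(ii). The kernel of $\xi\mapsto\xi f$ is then an abelian group of order divisible by $q$, so it has a subgroup $H$ of order $q$. Note that $n\geq C_1\log q$. The function $\xi\mapsto\Phi_{n-m}(\xi f)^s$ is $H$-invariant and has integral $I_{n-m}(s)$. Averaging over $H$ and using Lemma~\ref{coset}, we find
\begin{align}
\int_X\Phi_n(\xi)^{s_0}\,\Phi_{n-m}(\xi f)^s\dd\xi
&=\int_X\frac1q\sum_{\zeta\in H}\Phi_n(\xi+\zeta)^{s_0}\,\Phi_{n-m}(\xi f)^s\dd\xi\notag\\
&\ll e^{-(\chi-\eps)m}I_{n-m}(s).\label{host}
\end{align}
On the other hand, Proposition~\ref{base} and Hölder's inequality give, for $s\geq1$,
\[
\Phi_n(\xi)^{2ks}\ll_s\int_{f\text{ good}}\Phi_{n-m}(\xi f)^s\dd\nu_m(f)+e^{-s\delta m}.
\]
Multiply this by $\Phi_n(\xi)^{s_0}$, integrate over $X$ and apply \eqref{host}. The result is
\begin{equation}\label{recursion}
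I_n(2ks+s_0)\ll_se^{-(\chi-\eps)m}I_{n-m}(s)+e^{-s\delta m}.
\end{equation}

Say that $\theta\in[0,\chi]$ is \emph{admissible} if $I_n(s)\ll_se^{-\theta n}$ for some $s$, and hence for all larger $s$. Clearly $0$ is admissible. If $\theta$ is admissible, then \eqref{recursion} with $s\geq\chi/(\delta\eta)$ shows that $(1-\eta)\theta+\eta(\chi-\eps)$ is admissible as well. The iterates of this map converge to $\chi-\eps$, so after finitely many steps we find that $\chi-2\eps$ is admissible.
\end{proof}

\section{Diophantine approximation of the starting point}\label{sec:dioph}

In this last section we prove Theorem~\ref{main}. It will follow from a version in which the frequency $a_0$ does not appear.

\begin{thm}\label{final}
For every $\eps>0$ there is $C$ with the following property. Let $\xi\in A^*$, $t\in(0,\frac12)$ and $n\geq C\log\frac1t$ satisfy $\Phi_n(\xi)\geq t$. Then $\xi=\zeta+z$, where $\zeta$ is rational with denominator at most $t^{-C}$, and
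\[
\norm{z_j}\leq e^{(\eps-\chi_j)n}\quad\text{if }\chi_j>0,\qquad\norm{z_j}\leq t^{-C}\quad\text{if }\chi_j=0.
\]
\end{thm}

\subsection{A first approximation}
We start with bounds that depend on $n$ rather than on $t$.

\begin{definition}
An \emph{$(n,\eps)$-approximation} of $\xi\in A^*$ is a decomposition $\xi=\zeta+z$ in which $\zeta$ is rational with denominator at most $e^{\eps n}$ and $\norm{z_j}\leq e^{(\eps-\chi_j)n}$ for all $j$.
\end{definition}

\begin{prop}\label{coarse}
For every $\eps>0$ there is $\delta>0$ such that, for all large $n$, any $\xi$ with $\Phi_n(\xi)\geq e^{-\delta n}$ has an $(n,\eps)$-approximation.
\end{prop}
\begin{proof}
Fix $c=c(\mu)>0$ that works both in Lemma~\ref{escape}(i) and in \eqref{ldblock} with parameter $1$. Let $\eta>0$ be small in terms of $\eps$, and let $\delta$ be small in terms of $\eta$. Set
\[
t=e^{-\delta n},\qquad l=\lfloor(D+3)\eta n/c\rfloor,\qquad m=n-l,
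\]
and consider the sets
\[
B=\{y\in X:\ \Phi_m(y)\geq t/2\},\qquad U=\{z\in A^*:\ \norm{z_j}\leq e^{-(\chi_j+\eta)m}\text{ for all }j\}.
\]

\noindent\underline{First step: $B$ is covered by few translates of $2U$.}
The set $U$ embeds in $X$, with measure $\gg e^{-(\chi+D\eta)m}$. By \eqref{ldblock}, for $h$ outside an exponentially small set, $\abs{\br{z,h}}\ll e^{-\eta m/2}$ for all $z\in U$. For $\delta$ small this gives $\Phi_m\geq t/4$ on $B+U$. By Theorem~\ref{flat}, there is $s=s(\eta)$ such that $B+U$ has measure $\ll t^{-s}e^{-(\chi-\eta)m}$. A maximal family of disjoint translates $y+U$ with $y\in B$ therefore has $\ll t^{-s}e^{(D+1)\eta n}$ members, and the corresponding sets $y+2U$ cover $B$.

\noindent\underline{Second step: pigeonhole and Cramer's rule.}
By \eqref{markov}, some block $\sigma$ of length $l$ satisfies $\sigma\{h:\xi h\in B\}\gg t$. Taking $\delta\leq\eta/(s+1)$, we obtain $y\in X$ with
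\[
\sigma\{h:\ \xi h\in y+2U\}\gg t^{s+1}e^{-(D+1)\eta n}\geq e^{-(D+2)\eta n}.
\]
This is much larger than $e^{-cl}$. By Lemma~\ref{escape}(i) and \eqref{ldblock}, this set contains affinely independent points $h_0,\dots,h_D\in\Lambda$ of norm $e^{O(l)}$. Cramer's rule gives integers $q\geq1$ and $b_1,\dots,b_D$, all of size $e^{O(l)}$, such that $q\cdot1_A=\sum_ib_i(h_i-h_0)$. Since $\xi(h_i-h_0)\in\Lambda^*+4U$, it follows that
\[
q\xi\in\Lambda^*+e^{O(l)}U.
\]
The constants in $O(l)$ depend only on $\mu$. Dividing by $q$, we get an $(n,O(\eta))$-approximation of $\xi$.
\end{proof}

\subsection{Reducing the denominator}
To improve these bounds, we follow a trajectory of the walk along which $\Phi$ remains large. The approximations obtained at successive times are compatible because of the next lemma.

\begin{lem}\label{unique}
If $\eps$ is small enough and $n$ is large, then each $\xi\in A^*$ has at most one $(n,\eps)$-approximation.
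\end{lem}
\begin{proof}
Let $w\mapsto w^+$ be the projection of $A^*$ onto the sum of the $A_j^*$ with $\chi_j>0$. It is injective on $\Lambda^*$. Indeed, if $w\in\Lambda^*$ and $w^+=0$, then the orbit $w\Gamma^\circ$ is bounded, hence finite. So $w$ is fixed by the connected group $G^\circ$, and $w=0$.

The center of $\Lambda\otimes\Q$ is a product of number fields, so this projection has algebraic coefficients in a basis of $\Lambda^*$. Liouville's inequality then gives $M=M(\mu)$ such that $\norm{w^+}\gg\norm{w}^{-M}$ for all non-zero $w\in\Lambda^*$.

Given two approximations with denominators $q$ and $q'$, let $w=qq'(\zeta-\zeta')=qq'(z'-z)\in\Lambda^*$. Then $\norm{w}\ll e^{3\eps n}$ and $\norm{w^+}\ll e^{(3\eps-\lambda_r)n}$. This forces $w=0$ if $3(M+1)\eps<\lambda_r$ and $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{final}]
We may assume that Lemma~\ref{unique} holds for $3\eps$. Let $\delta$ be given by Proposition~\ref{coarse}. Put $n_0=\lceil C_2\log\frac1t\rceil$, with $C_2$ large in terms of $\mu$ and $\eps$, and suppose $n\geq n_0$.

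By the moment assumption, blocks of length one give mass $O(e^{-\kappa\eps m})$ to the set $\{\norm{h}>e^{\eps m}\}$. Starting from $\xi^{(n)}=\xi$, we can therefore use \eqref{markov} to choose, for $m=n,n-1,\dots,n_0+1$, an element $h^{(m)}\in\Gamma^\circ$ of norm at most $e^{\eps m}$ such that $\xi^{(m-1)}=\xi^{(m)}h^{(m)}$ satisfies
\[
\Phi_{m-1}(\xi^{(m-1)})\geq\Phi_m(\xi^{(m)})-O(e^{-\kappa\eps m}).
\]
If $C_2$ is large, the errors add up to at most $t/2$, and
\[
\Phi_m(\xi^{(m)})\geq t/2\geq e^{-\delta m}\qquad\text{for }n_0\leq m\leq n.
\]
So each $\xi^{(m)}$ has an $(m,\eps)$-approximation $\zeta^{(m)}+z^{(m)}$.

Multiplying it by $h^{(m)}$ gives an $(m-1,3\eps)$-approximation of $\xi^{(m-1)}$. By Lemma~\ref{unique},
\[
\zeta^{(m-1)}=\zeta^{(m)}h^{(m)}\qquad\text{and}\qquad z^{(m-1)}=z^{(m)}h^{(m)}.
\]
Now $\Gamma^\circ$ preserves denominators, and it preserves the norm on $A_j^*$ when $\chi_j=0$. Hence the denominator of $\zeta^{(n)}$, and the norms $\norm{z^{(n)}_j}$ with $\chi_j=0$, are the same as at time $n_0$. They are thus at most $e^{\eps n_0}\leq t^{-C}$, and $\xi=\zeta^{(n)}+z^{(n)}$ is the required decomposition.
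\end{proof}

\subsection{Back to the torus}

\begin{proof}[Proof of Theorem~\ref{main}]
Lift $x_0$ to $[0,1]^d$. For $\gamma\in R$, define $\Theta_\gamma\colon V\to A^*$ by $\br{\Theta_\gamma x,y}=a_0\gamma yx$. Splitting $\mu^{*n}$ along the cosets $\gamma G^\circ$, and using $h\pi_0=\pi_0$ for $h\in G^\circ$, we get
\[
\widehat{\mu^{*n}*\delta_{x_0}}(a_0)=\sum_{\gamma\in R}e(a_0\gamma\pi_0x_0)\,\widehat{\mu_n^{\gamma,1}}(\Theta_\gamma x_0).
\]
So for some $\gamma$, the map $\Theta=\Theta_\gamma$ satisfies $\Phi_n(\Theta x_0)\geq t/\#R$. Let $\Theta x_0=\zeta+z$ be the decomposition given by Theorem~\ref{final} with $\eps=\frac12(1-\lambda)\lambda_r$.

Let $E$ act on $A^*$ on the left by $\br{y'\xi,y}=\br{\xi,yy'}$. Then $\Theta$ is $E$-linear, and by semisimplicity there is an $E$-linear map $\Psi\colon A^*\to V$ with $\Theta\Psi\Theta=\Theta$. In bases of $\Lambda^*$ and $\Z^d$, these two conditions on $\Psi$ form a linear system of bounded size. After multiplication by a fixed integer, its coefficients are integers of size $O(\norm{a_0}^2)$. By Cramer's rule, we may therefore choose $\Psi$ rational, with norm and common denominator at most $(2\norm{a_0})^{O(1)}$. Being $E$-linear, $\Psi$ maps $A_j^*$ into $A_jV$.

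The vector $w=(1-\pi_0)x_0-\Psi\Theta x_0$ satisfies $\pi_0w=0$ and $\Theta w=0$. So $a_0\gamma Ew=a_0\gamma Aw=0$, which means that $w\in W_0$. We have obtained
\[
x_0=\Psi\zeta+\Bigl(\pi_0x_0+\sum_{\chi_j=0}\Psi z_j\Bigr)+w+\sum_{\chi_j>0}\Psi z_j.
\]
The first term is a rational point $p/q$, and the second is a vector $v\in V_0$. Both $q$ and $\norm{v}$ are at most $(\norm{a_0}/t)^{O(1)}$. The last term has no component in $V_0$. For $i\geq1$, its component in $V_i$ has norm at most
\[
(2\norm{a_0})^{O(1)}e^{(\eps-\lambda_i)n}\leq e^{-\lambda\lambda_in},
\]
provided that $n\geq C\log\frac{\norm{a_0}}{t}$ with $C$ large. Its quasi-norm is therefore at most $e^{-\lambda n}$, as required.
\end{proof}

\end{document}
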